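\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\RP}{\mathbf{RP}}
\newcommand{\Orb}{\mathcal O}
\newcommand{\bp}{\mathbf p}
\newcommand{\bh}{\mathbf h}
\newcommand{\Int}{\operatorname{int}}

\begin{document}
\title[Laws of enveloping semigroups]{Laws of enveloping semigroups and systems of order $d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a minimal system is an inverse limit of $d$-step nilsystems if and only if its enveloping semigroup is a $d$-Engel group, and we determine all the group laws with this property. In an arbitrary minimal system, the regionally proximal relation of order $d$ is exactly the set of values of a pair of Thue--Morse words in two elements of the enveloping semigroup. In the distal case it is the set of values of one Engel commutator. We also show that the enveloping group of a minimal distal system is either nilpotent or has a subgroup that maps onto $\Z\wr\Z$.
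\end{abstract}

\maketitle

\section{Introduction}

By a system we mean a compact metric space $X$ together with a homeomorphism $T$. Its enveloping semigroup $E(X)$ is the pointwise closure of the powers of $T$. A classical theorem says that the minimal systems in which $E(X)$ obeys the law $pq=qp$ are the rotations of compact abelian groups. This paper is about the other laws that $E(X)$ can obey.

A minimal system has \emph{order $d$} if it is an inverse limit of $d$-step nilsystems, and \emph{finite order} if it has order $d$ for some $d\geq1$. After work of Glasner \cite{Gl93} on the $2$-step case and of Piku\l a \cite{Pik} on affine maps, Donoso \cite{Don} proved that the enveloping semigroup of a system of order $d$ is a $d$-step topologically nilpotent group. This means that $E^{\rm top}_{d+1}(X)$ is trivial, where $E_1^{\rm top}(X)=E(X)$ and $E^{\rm top}_{j+1}(X)$ is the closed subgroup generated by $[E^{\rm top}_j(X),E(X)]$. He proved the converse for $d=2$, and Qiu and Zhao \cite{QZ} proved it for every $d$. The regionally proximal relation $\RP^{[d]}$, which defines the largest factor of order $d$, is described through closed commutator subgroups in \cite{QZ} for systems of finite order, and by \'Alvarez and Donoso \cite{AD} for general minimal systems.

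All these descriptions involve a topology on the group. The question of whether algebraic nilpotency is enough appears in \cite{Don} and \cite{QZ}. We show that one law in two variables is already enough. Put $[a,b]=aba^{-1}b^{-1}$, and define the Engel words and the Thue--Morse words by
\begin{gather*}
[a,{}_0\,b]=a,\qquad [a,{}_{n+1}\,b]=[[a,{}_n\,b],b],\\
U_0=a,\qquad V_0=b,\qquad U_{n+1}=U_nV_n,\qquad V_{n+1}=V_nU_n.
\end{gather*}
The identity $U_d=V_d$ holds in $d$-step nilpotent groups. It is a specialization of the identities of Mal'cev \cite{Mal} and Neumann--Taylor \cite{NT}.

\begin{thm}\label{thm1}
For a minimal system $(X,T)$ and $d\geq1$, these conditions are equivalent:
\begin{enumerate}
\item $(X,T)$ has order $d$.
\item $E(X)$ is a group in which $[p,{}_d\,q]=\mathrm{id}$ for all $p,q$.
\item $U_d(p,q)=V_d(p,q)$ for all $p,q\in E(X)$.
\end{enumerate}
\end{thm}

This cannot be reduced to the nilpotent case by group theory, since even a $2$-Engel group may have class $3$. We deduce it from an exact formula for $\RP^{[d]}$, in which no closure is taken and no subgroup is generated.

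\begin{thm}\label{thm2}
For every minimal system $(X,T)$ and every $d\geq 1$,
\[
\RP^{[d]}(X)=\{(U_d(p,q)z,\,V_d(p,q)z): z\in X,\ p,q\in E(X)\}.
\]
If $(X,T)$ is distal, then also
\[
\RP^{[d]}(X)=\{(x,\,[p,{}_d\,q]x): x\in X,\ p,q\in E(X)\}.
\]
\end{thm}

Our next result shows that an enveloping group which is not nilpotent is very far from being so. We write $F$ for a free group of finite rank $k\geq2$, $F=F_1\supseteq F_2\supseteq\cdots$ for its lower central series, and $F''=[F_2,F_2]$. The words in $F_j\setminus F_{j+1}$ are said to have \emph{depth} $j$.

\begin{thm}\label{thm3}
An infinite minimal distal system $(X,T)$ satisfies exactly one of the following.
\begin{enumerate}
\item It has finite order. If $d$ is its least order, the words of $F$ that are laws of $E(X)$ are precisely those of $F_{d+1}$.
\item Some two-generator subgroup of $E(X)$ maps onto the wreath product $\Z\wr\Z$.
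\end{enumerate}
\end{thm}

As a consequence we know exactly which words can replace the Engel word in Theorem \ref{thm1}.

\begin{cor}\label{laws}
Let $w\in F$ and $d\geq1$. The minimal distal systems whose enveloping group satisfies the law $w$ are exactly the systems of order $d$ if and only if $w$ has depth $d+1$ and $w\notin F''$.
\end{cor}

To obtain finite order, no uniform law is needed at all.

\begin{cor}\label{finite}
For a minimal distal system $(X,T)$, these conditions are equivalent:
\begin{enumerate}
\item $(X,T)$ has finite order.
\item For all $p,q\in E(X)$ there is $n=n(p,q)$ with $[p,{}_n\,q]=\mathrm{id}$.
\item Every two-generator subgroup of $E(X)$ has subexponential growth.
\item $E(X)$ contains no free semigroup on two generators.
\end{enumerate}
\end{cor}

Wreath products are familiar obstructions to virtual nilpotency in the theory of group laws \cite{Gro,BMM}. Here they are produced by the dynamics. In Section \ref{sec:nil} we solve word equations in inverse limits of nilsystems, one step at a time, with corrections that are polynomial functions on the free group. In Section \ref{sec:free} we find, in any minimal system, a sequence of points on which an element of the enveloping semigroup can be prescribed freely above the largest pro-nilfactor. That section rests on the saturation theorem of Glasner, Huang, Shao, Weiss and Ye \cite{GHSWY}. The two parts are combined in Sections \ref{sec:formula} and \ref{sec:alt}.

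Both parts use that the acting group is $\Z$, and we leave the following open.

\begin{ques}
For which abelian acting groups does Theorem \ref{thm2} hold?
\end{ques}

\section{Preliminaries}

\subsection{Systems and enveloping semigroups}
The facts in this subsection are standard; see \cite{Aus}. The semigroup $E(X)$ acts on the factors of $X$, and coordinatewise on the subsystems of $X^I$. In each case it maps onto the enveloping semigroup of the new system, and we use the same letter for an element and its image. These actions commute with factor maps and automorphisms. The orbit closure of a point $x$ is $\Orb(x)=E(X)x$. If $u\in E(X)$ is a minimal idempotent, then $uE(X)u$ is a group with identity $u$, and points fixed by $u$ have minimal orbit closures.

A system is distal exactly when $E(X)$ is a group, and then all its orbit closures are minimal. A factor map between minimal systems is \emph{semi-open}: images of nonempty open sets have nonempty interior. Hence preimages of residual sets are residual. If the systems are distal, the map is open. An automorphism of a minimal system is determined by its value at one point. A minimal system has only countably many continuous eigenvalues.

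\subsection{Words}\label{sec:words}
Let $a_1,\dots,a_k$ be the generators of $F$. For $w\in F$ and a $k$-tuple $\bp$ in a group, $w(\bp)$ is the result of substituting $p_i$ for $a_i$. If $w$ is positive, that is, involves no inverses, this makes sense in a semigroup.

Let $\mu$ be the homomorphism $a_i\mapsto1+A_i$ from $F$ to the units of the ring of integer power series in noncommuting variables $A_i$. By Magnus's theorem \cite[Chapter 5]{MKS}, each $w\neq1$ has a depth, equal to the degree of the lowest nonzero homogeneous part of $\mu(w)-1$. We call this part the leading term. If the Lie bracket of the leading terms of $w$ and $w'$ is nonzero, it is the leading term of $[w,w']$.

Thus $[a,{}_d\,b]$ has leading term $[A,B,\dots,B]$ and depth $d+1$. The words $w_d=U_dV_d^{-1}$ satisfy $w_1=[a,b]$ and $w_{d+1}=[w_d,V_d]$, and for $d\geq 1$ the leading term of $V_d$ is $2^{d-1}(A+B)$. So the leading term of $w_d$ is a nonzero multiple of $[A,A+B,\dots,A+B]$, and $w_d$ also has depth $d+1$.

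For an abelian group $K$ and $f\colon F\to K$, put $\partial_if(g)=f(a_ig)-f(g)$. Let $P_0(K)$ be the group of constant functions, and let $P_j(K)$ consist of the $f$ with $\partial_if\in P_{j-1}(K)$ for all $i$. The Cayley graph of $F$ is a tree, so $f\mapsto(f(1),\partial_1f,\dots,\partial_kf)$ identifies $P_j(K)$ with $K\times P_{j-1}(K)^k$. By induction, $P_j(\Z)$ is free of finite rank and $P_j(K)=P_j(\Z)\otimes K$. Since $\mu(a_ig)-\mu(g)=A_i\mu(g)$, the coefficient in $\mu(g)$ of a monomial of degree $j$ belongs to $P_j(\Z)$. Therefore
\begin{equation}\label{magnus}
\text{if $w$ has depth at most $j$, some $f\in P_j(\Z)$ has $f(1)=0$ and $f(w)\neq0$.}
\end{equation}

A spelling of $w$, read from right to left, traces a path from $0$ in the grid $\Z^k$, the letter $a_i^{\pm1}$ being the step $\pm e_i$. The path is closed if $w\in F_2$. We say that $w$ has a \emph{simple edge} if, for some spelling, some edge of the grid is traversed exactly once. The Engel word has a simple edge: by induction it is a product of words $b^ia^{\pm1}b^{-i}$ with $i\geq0$, exactly one of which has $i=0$.

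\subsection{Regionally proximal relations}
The next theorem gathers what we use about $\RP^{[d]}$. Its first item may be taken as the definition.

\begin{thm}[\cite{HKM,SY}]\label{RP}
Let $(X,T)$ be minimal and $d\geq1$.
\begin{enumerate}
\item $(x,y)\in\RP^{[d]}(X)$ if and only if, for each neighborhood $B$ of $y$, the set $\{n:T^nx\in B\}$ contains all nonempty subsums of some $n_1,\dots,n_{d+1}\in\Z$.
\item $\RP^{[d]}(X)$ is a closed invariant equivalence relation, and the quotient $Z_d(X)$ is the largest factor of order $d$.
\item A factor map $X\to Y$ sends $\RP^{[d]}(X)$ onto $\RP^{[d]}(Y)$.
\end{enumerate}
\end{thm}

Let $\RP^{[\infty]}=\bigcap_d\RP^{[d]}$, and write $\pi_X\colon X\to Z_\infty(X)$ for the quotient by this relation. We say that $X$ has \emph{order $\infty$} if $\pi_X$ is injective. The system $Z_\infty(X)$ is the inverse limit of the $Z_d(X)$, so it is distal. By compactness, (2) and (3) hold for $d=\infty$.

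\begin{lem}\label{ultra}
Let $(X,T)$ be minimal, $\pi_X(x)=\pi_X(y)$ and $m\geq1$. There is an ultrafilter $\mathcal U$ on $\Z$ such that $\lim_{n\to\mathcal U}T^{mn}x=y$ and
\[
\pi_W\Big(\lim_{n\to\mathcal U}R^nv\Big)=\pi_W(v)
\]
for every minimal system $(W,R)$ and every $v\in W$.
\end{lem}

\begin{proof}
Call $A\subseteq\Z$ rich if, for each $r$, it contains all nonempty subsums of some $r$ integers. By the finite unions theorem \cite{GRS}, a finite union of sets that are not rich is not rich. If $A$ is rich, so is $\{n:mn\in A\}$, because any $m$ integers have a nonempty subsum divisible by $m$. Thus the sets $\{n:T^{mn}x\in B\}$, for $B$ a neighborhood of $y$, form a filter base of rich sets. Take an ultrafilter containing them and the complements of all sets that are not rich. All its members are rich, and Theorem \ref{RP}(1) gives the conclusion.
\end{proof}

\begin{thm}[{\cite[Theorem A]{GHSWY}}]\label{sat}
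Let $(W,R)$ be minimal. There are almost one-to-one extensions of minimal systems $\sigma\colon W^*\to W$ and $\sigma'\colon Z^*\to Z_\infty(W)$, and a factor map $\pi^*\colon W^*\to Z^*$ with $\pi_W\sigma=\sigma'\pi^*$, having the following property. For each $n$ and a residual set of $v\in W^*$, the orbit closure of $(v,\dots,v)$ under $R\times R^2\times\dots\times R^n$ is a union of fibers of $\pi^*\times\dots\times\pi^*$.
\end{thm}

We use it in the following known form.

\begin{cor}\label{open}
Let $(W,R)$ be minimal, and let $\Omega_1,\dots,\Omega_n\subseteq W$ be open sets such that $\bigcap_j\pi_W(\Omega_j)$ has nonempty interior. Then there are $v\in W$ and $m\in\Z$ with $R^{jm}v\in\Omega_j$ for all $j$.
\end{cor}

\begin{proof}
Choose $v^*$ in the residual set of Theorem \ref{sat} so that $\pi_W\sigma(v^*)$ lies in $\bigcap_j\pi_W(\Omega_j)$ and has only one preimage under $\sigma'$. Each $\sigma^{-1}\Omega_j$ then meets the $\pi^*$-fiber of $v^*$. So the orbit of $(v^*,\dots,v^*)$ meets $\prod_j\sigma^{-1}\Omega_j$, and we take $v=\sigma(v^*)$.
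\end{proof}

\subsection{Structure groups}
Let $X$ be minimal and write $Z_s=Z_s(X)$. By \cite[Theorem 1.1]{Don}, $E^{\rm top}_{s+1}(Z_s)$ is trivial. In particular,
\begin{equation}\label{easy}
\text{every word in $F_{s+1}$ is a law of $E(Z_s)$.}
\end{equation}
Let $K_1$ be the identity component of the compact abelian group $E(Z_1)$, and put $K_s=E_s^{\rm top}(Z_s)$ for $s\geq2$. By \cite[Corollary 4.3]{Don} and \cite[Theorem 1.4]{QZ}, for $s\geq 2$ this is a compact abelian group of automorphisms of $Z_s$ whose orbits are the fibers of $Z_s\to Z_{s-1}$. We write these groups additively. A factor map induces continuous surjections between the corresponding groups $K_s$.

A minimal nilsystem can be presented as the translation by an element $\tau$ on $G/\Gamma$, where $G$ is generated by $\tau$ and the identity component $G^0$. Then $G_s$ is closed, it is connected for $s\geq2$, the group $\Gamma\cap G_s^0$ is cocompact in $G_s^0$, and $Z_s=G/G_{s+1}\Gamma$ (see \cite{HK}). It follows that $K_s$ is the group of translations of $Z_s$ by elements of $G_s^0$, which is a torus. By passing to inverse limits, $K_s$ is connected for every minimal system. In particular it is divisible.

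\section{Words in systems of order $\infty$}\label{sec:nil}

Throughout this section $X$ has order $\infty$. For such systems the choice of the word is immaterial.

\begin{thm}\label{nil}
If $w\in F$ has depth $d+1\geq2$, then
\[
\RP^{[d]}(X)=\{(x,w(\bp)x):x\in X,\ \bp\in E(X)^k\}.
\]
\end{thm}

For a distal system $Y$, call $\omega\in Y^F$ a \emph{pattern} if there is $\bp\in E(Y)^k$ with $\omega(g)=g(\bp)\omega(1)$ for all $g\in F$. Equivalently, each shifted point $\sigma_i\omega=(\omega(a_ig))_{g\in F}$ belongs to $\Orb(\omega)$. The first description shows that a pattern in $Z_s^F$ lifts to a pattern in $Z_{s+1}^F$, with any prescribed lift of $\omega(1)$. The second shows that a point of $X^F$ is a pattern if its images in all the $Z_s^F$ are patterns.

The group $K_s^F$ acts on $Z_s^F$ by automorphisms. For $\omega\in Z_s^F$ let
\[
M(\omega)=\{\kappa\in K_s^F:\kappa\omega\in\Orb(\omega)\}.
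\]
This is the stabilizer of the minimal set $\Orb(\omega)$, so it is a closed subgroup. The lifts $\tilde\omega\in Z_{s+1}^F$ of $\omega$ form one orbit of the abelian group $K_{s+1}^F$. Hence $M^+(\omega):=M(\tilde\omega)$ does not depend on the lift.

\begin{lem}\label{perturb}
If $\omega\in Z_s^F$ is a pattern and $P_{j-1}(K_s)\subseteq M(\omega)$, then $\kappa\omega$ is a pattern for every $\kappa\in P_j(K_s)$.
\end{lem}

\begin{proof}
We have $\sigma_i(\kappa\omega)=(\kappa+\partial_i\kappa)\sigma_i\omega\in\kappa\Orb(\omega)=\Orb(\kappa\omega)$.
\end{proof}

The next lemma supplies the hypothesis of Lemma \ref{perturb} at the following level.

\begin{lem}\label{climb}
Let $s\geq1$, $j\geq0$ and $\omega\in Z_s^F$.
\begin{enumerate}
\item If $s\geq2$ and $P_j(K_s)\subseteq M(\omega)$, then $P_j(K_{s+1})\subseteq M^+(\omega)$.
\item For Haar almost every $\kappa\in P_j(K_s)$, we have $P_j(K_{s+1})\subseteq M^+(\kappa\omega)$.
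\end{enumerate}
\end{lem}

\begin{proof}
Write $Z_{s+1}$ as the inverse limit of a sequence of $(s+1)$-step nilsystems. Membership in an orbit closure can be tested in these factors. The groups $P_j(K_s)$ and $P_j(K_{s+1})$ map onto the corresponding groups of each factor, and these maps preserve Haar measure. So we may assume that $X=Z_{s+1}=G/\Gamma$ with $G_{s+2}$ trivial.

For $g\in G$ and $h\in G_s^0$, let $\beta(g,h)\in K_{s+1}$ be the translation by the central element $[g,h]$. The map $\beta$ is continuous and is a homomorphism in each variable. Its values generate $K_{s+1}$; for $s=1$ this is because $G^0$ and $\tau$ generate $G$.

\medskip
\emph{Claim: $\beta(\tau,G_s^0)$ is dense in $K_{s+1}$.}

The argument is close to one in \cite{HKM2}. Let $\chi$ be a character of $K_{s+1}$ that is trivial on this subgroup. For $\gamma\in\Gamma\cap G_s^0$, the character $\chi(\beta(\cdot,\gamma))$ of $G$ is trivial on $\Gamma$ and on $\tau$. It defines a continuous invariant function on $X$, so it is trivial. Thus for each $g\in G$, the character $\chi(\beta(g,\cdot))$ of $G_s^0$ is trivial on the cocompact subgroup $\Gamma\cap G_s^0$. Such characters form a discrete group, so $\chi(\beta(g,\cdot))$ is trivial for $g\in G^0$. It is also trivial for $g=\tau$. Hence $\chi$ is trivial, as claimed.

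\medskip
Fix a lift $\tilde\omega\in X^F$ of $\omega$, and put $\Orb=\Orb(\tilde\omega)$ and $M=M(\tilde\omega)$. For $f\in P_j(\Z)$ and $h\in G_s^0$, the element $h^f=(h^{f(g)})_{g\in F}$ acts on $X^F$ and satisfies
\begin{equation}\label{comm}
T\circ h^f=\big(f\beta(\tau,h)\big)\circ h^f\circ T .
\end{equation}

(1) The preimage of $\Orb(\omega)$ in $X^F$ is $K_{s+1}^F\Orb$, and by hypothesis $h^f$ preserves this set. The formula $\Phi(\kappa\xi)=\kappa+M$, for $\xi\in\Orb$, defines a continuous $T$-invariant map $\Phi\colon K_{s+1}^F\Orb\to K_{s+1}^F/M$. By \eqref{comm},
\[
\Phi(h^fT\xi)=\Phi(h^f\xi)-f\beta(\tau,h)\qquad(\xi\in\Orb).
\]
So $\chi(f\beta(\tau,h))$ is an eigenvalue of $\Orb$ for every character $\chi$ of $K_{s+1}^F/M$. There are countably many eigenvalues and $G_s^0$ is connected, so this number is $1$ for all $h$. Thus $f\beta(\tau,h)\in M$. By the claim, $fK_{s+1}\subseteq M$ for every $f\in P_j(\Z)$, which proves (1).

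(2) Let $f_1,\dots,f_n$ be a basis of $P_j(\Z)$ and put $C=P_j(K_{s+1})$. To $(h_1,\dots,h_n)\in(G_s^0)^n$ attach
\[
\eta=h_1^{f_1}\cdots h_n^{f_n}\qquad\text{and}\qquad c=\sum_if_i\beta(\tau,h_i)\in C .
\]
By the claim, $(h_i)\mapsto c$ is a homomorphism with dense image. For each of the countably many nontrivial characters $\chi$ of $C$, the function $\chi(c)$ is therefore a nontrivial character of the connected Lie group $(G_s^0)^n$. It follows that for almost every $(h_i)$, none of the numbers $\chi(c)$ is an eigenvalue of $\Orb$. The product of $\Orb$ with the rotation of $C$ by $c$ is then minimal.

By \eqref{comm}, $T^m\eta\tilde\omega=\eta\,(mc)\,T^m\tilde\omega$. So for these $(h_i)$ we get $\Orb(\eta\tilde\omega)=\eta C\Orb$, which is invariant under $C$. Finally, $\eta\tilde\omega$ is a lift of $\kappa\omega$, where $\kappa\in P_j(K_s)$ is the image of $\eta$. The map $(h_i)\mapsto\kappa$ is a surjective homomorphism of Lie groups, so it sends sets of full measure to sets of full measure.
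\end{proof}

\begin{prop}\label{generic}
There is a pattern $\omega\in X^F$ whose images $\omega_s\in Z_s^F$ satisfy, for all $s\geq1$:
\begin{enumerate}
\item $P_s(K_{s+1})\subseteq M^+(\omega_s)$;
\item if $K_s\neq0$, then $\omega_s(w)\neq\omega_s(1)$ for every $w$ of depth at most $s$.
\end{enumerate}
\end{prop}

\begin{proof}
We construct the $\omega_s$ successively. Let $\tilde\omega\in Z_s^F$ be a pattern that lifts $\omega_{s-1}$, or any pattern if $s=1$. Then $P_{s-1}(K_s)\subseteq M(\tilde\omega)$. For $s=1$ this holds because $K_1\subseteq E(Z_1)$, and otherwise it is (1) at the previous step. By Lemma \ref{perturb}, $\omega_s=\kappa\tilde\omega$ is a pattern for each $\kappa\in P_s(K_s)$.

Almost every $\kappa$ gives (1), by Lemma \ref{climb}(2). For $w$ of depth at most $s$, the homomorphism $\kappa\mapsto\kappa(w)-\kappa(1)$ maps onto $K_s$, by \eqref{magnus} and divisibility. If $K_s\neq0$, it is an infinite group acting freely, so almost every $\kappa$ gives (2) as well.
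\end{proof}

\begin{proof}[Proof of Theorem \ref{nil}]
The inclusion $\supseteq$ follows from \eqref{easy}. Let $(x,y)\in\RP^{[d]}(X)$, and let $x_s,y_s$ be the images of $x,y$ in $Z_s$. It suffices to find compatible patterns $\omega_s\in Z_s^F$, for $s\geq d$, such that
\[
\omega_s(1)=x_s,\qquad\omega_s(w)=y_s,\qquad P_d(K_{s+1})\subseteq M^+(\omega_s).
\]

Take $\omega_d$ from Proposition \ref{generic} and apply an element of $E(Z_d)$ to it so that $\omega_d(1)=x_d$. The result is still a pattern and has the same group $M^+$. By \eqref{easy}, $\omega_d(w)=x_d=y_d$.

Given $\omega_s$, lift it to a pattern $\tilde\omega$ with $\tilde\omega(1)=x_{s+1}$. Then $y_{s+1}=t\tilde\omega(w)$ for some $t\in K_{s+1}$. By \eqref{magnus} and divisibility, there is $\kappa\in P_{d+1}(K_{s+1})$ with $\kappa(1)=0$ and $\kappa(w)=t$. Put $\omega_{s+1}=\kappa\tilde\omega$. It is a pattern by Lemma \ref{perturb}, and it has the required values at $1$ and $w$. Since $M(\omega_{s+1})=M^+(\omega_s)$ contains $P_d(K_{s+1})$, Lemma \ref{climb}(1) gives $P_d(K_{s+2})\subseteq M^+(\omega_{s+1})$.
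\end{proof}

\section{Prescribing elements of the enveloping semigroup}\label{sec:free}

Let $(Y,T)$ be any minimal system, and write $\pi=\pi_Y$ and $Z=Z_\infty(Y)$. Call $y\in Y$ \emph{regular} if $\pi$ maps every neighborhood of $y$ onto a neighborhood of $\pi(y)$. For $B$ open, the set $B\setminus\pi^{-1}(\Int\pi(B))$ is nowhere dense by semi-openness. Hence the regular points form a residual set. An automorphism of $Y$ induces one of $Z$, denoted by the same letter, and so it preserves regularity. If $Y$ is distal, all points are regular.

\begin{prop}\label{free}
For every $y_0\in Y$ there are regular points $y_1,y_2,\ldots\in Y$ with the following property. Let $\ell\in\Z$, let $S$ be an automorphism of $Y$, and put $I=\{i\geq1:i+\ell\geq0\}$. Let $(t_i)_{i\in I}$ be points of $Y$, all but at most one of them regular, such that $\pi(t_i)=\pi(Sy_{i+\ell})$. Then some $p\in E(Y)$ satisfies $py_i=t_i$ for all $i\in I$.
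\end{prop}

\begin{proof}
Let $R=T\times T^2\times T^3\times\cdots$, acting on $Y^\N$ and $Z^\N$. Put $z_0=\pi(y_0)$, and let $L\subseteq Z^\N$ be the $R$-orbit closure of $(z_0,z_0,\dots)$. It is minimal by distality. Choose an $R$-minimal subset $W$ of its preimage in $Y^\N$. The sequence $(y_i)_{i\geq1}$ will be a generic point of $W$.

\medskip
\textbf{Step 1: From the action of $R$ to the diagonal action.}
For a finite set $D\subseteq\N$ and open sets $B_i\subseteq Y$, $i\in D$, define the open sets
\begin{align*}
A&=\{v\in W:\ \exists n\ \forall i\in D,\ T^n\pi(v_i)\in\Int\pi(B_i)\},\\
A'&=\{v\in W:\ \exists n\ \forall i\in D,\ T^nv_i\in B_i\}.
\end{align*}
We show that $A\subseteq\overline{A'}$, so that $A\setminus A'$ is nowhere dense.

Let $\Omega\subseteq A$ be open and nonempty. After shrinking it, one integer $n$ serves for all $v\in\Omega$. Put $\Omega_i=\{v\in W:T^nv_i\in B_i\}$. Given $v\in\Omega$ and $i\in D$, there is $y\in T^{-n}B_i$ with $\pi(y)=\pi(v_i)$. Apply Lemma \ref{ultra} to $(v_i,y)$ with $m=i$. The point $v'=\lim_{j\to\mathcal U}R^jv$ satisfies $v_i'=y$ and $\pi_W(v')=\pi_W(v)$. This proves that $\pi_W(\Omega)\subseteq\pi_W(\Omega_i)$ for every $i\in D$.

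Let $N\geq 1$ be a common multiple of the elements of $D$. Since $\pi_W(\Omega)$ has nonempty interior, we can apply Corollary \ref{open} to $(W,R)$, with $\Omega$ in position $1$, with $\Omega_i$ in position $1+N/i$, and with $W$ in the other positions. We obtain $v\in\Omega$ and $m\in\Z$ such that $R^{mN/i}v\in\Omega_i$ for all $i\in D$. This says that $T^{n+mN}v_i\in B_i$ for all $i\in D$. So $\Omega$ meets $A'$.

\medskip
\textbf{Step 2: Choice of the sequence.}
For $D$ finite and $B\subseteq Z^D$ open, let $L_B$ be the open set of those $\lambda\in L$ such that the diagonal orbit of $(\lambda_i)_{i\in D}$ meets $B$. Fix countable bases for $Y$ and for the spaces $Z^D$. Choose $(y_i)_{i\geq1}\in W$ so that:
\begin{enumerate}
\item[(a)] it lies in none of the sets $A\setminus A'$ built from basic open sets;
\item[(b)] its image $(z_i)_{i\geq1}\in L$ is not on the boundary of $L_B$ for any basic $B$;
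\item[(c)] each $y_i$ is regular.
\end{enumerate}
Each condition holds on a residual set. For (c), note that the $i$th coordinate is a factor map from $(W,R)$ onto a $T^i$-minimal subset of $Y$, and that such a subset is open.

\medskip
\textbf{Step 3: Solving the problem in $Z$.}
Let $\ell$, $S$ and $(t_i)$ be as in the statement, and let $D\subseteq I$ be finite and nonempty. Let $J\subseteq Z^D$ be the diagonal orbit closure of $(z_i)_{i\in D}$. We claim that
\[
(\pi(t_i))_{i\in D}=(Sz_{i+\ell})_{i\in D}\in J .
\]
This is the usual argument with continuity points of the orbit closure map, as in \cite{Gl94}. Choose $h\in E(Z)$ with $hz_0=Sz_0$. For $m\in\Z$, the sequence $\lambda_i=T^{im}z_0$, $i\geq0$, satisfies $T^{\ell m}h\lambda_i=S\lambda_{i+\ell}$ for $i\in I$. These sequences are dense in $L$, and they all have $\lambda_0=z_0$. So if a basic set $B$ contains $(Sz_{i+\ell})_{i\in D}$, those of them that are close to $(z_i)$ belong to $L_B$. By (b), $(z_i)\in L_B$, and the claim follows.

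\medskip
\textbf{Step 4: Lifting to $Y$.}
Let $B_i$ be a basic neighborhood of $t_i$ for each $i\in D$. Choose $r\in D$ so that $t_i$ is regular for $i\neq r$. The set
\[
J'=\{\xi\in J:\xi_i\in\Int\pi(B_i)\text{ for all }i\neq r\}
\]
is open in $J$ and contains $(\pi(t_i))_{i\in D}$. Since $J$ is minimal and distal, the $r$th projection $J'_r$ of $J'$ is open in $Z$. Then $B_r\cap\pi^{-1}(J'_r)$ is a nonempty open set, and by semi-openness $J'_r$ meets $\Int\pi(B_r)$. Thus $J$ meets $\prod_{i\in D}\Int\pi(B_i)$, which means that $(y_i)\in A$. By (a), some $n$ satisfies $T^ny_i\in B_i$ for all $i\in D$.

Since $D$ and the $B_i$ are arbitrary, compactness of $E(Y)$ gives $p$.
\end{proof}

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}\label{sec:formula}

To use Proposition \ref{free} we turn elements of $E(X)$ into automorphisms of an extension, by a classical construction. Let $X$ be minimal, $u\in E(X)$ a minimal idempotent, $H$ a countable subgroup of $uE(X)u$, and $x_0\in uX$. Put
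\[
y_0=(gx_0)_{g\in H}\in X^H,\qquad Y=Y(H,x_0)=\Orb(y_0).
\]
This system is minimal, since $uy_0=y_0$. The coordinate of index $u$ is a factor map $\rho\colon Y\to X$ with $\rho(y_0)=x_0$.

The group $H$ acts on $X^H$ on the right by $(y\cdot h)(g)=y(hg)$. This action commutes with $T$, and $y_0\cdot h=hy_0\in Y$. So it is an action by automorphisms of $Y$, and
\begin{equation}\label{right}
p(y\cdot h)=(py)\cdot h\qquad(p\in E(X),\ y\in Y,\ h\in H).
\end{equation}

By Section \ref{sec:words}, Theorem \ref{thm2} is a special case of the next two theorems.

\begin{thm}\label{positive}
Let $U,V\in F$ be positive words with different leftmost letters, such that $UV^{-1}$ has depth $d+1\geq2$. For every minimal system $(X,T)$,
\[
\RP^{[d]}(X)=\{(U(\bp)z,V(\bp)z):z\in X,\ \bp\in E(X)^k\}.
\]
\end{thm}

\begin{proof}
The inclusion $\supseteq$ follows from \eqref{easy}. Since $UV^{-1}\in F_2$, the two words have the same length $N$. We may write $U=a_1U'$ and $V=a_2V'$.

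Let $(x,x')\in\RP^{[d]}(X)$. By Theorem \ref{nil}, some value of $UV^{-1}$ in $E(Z_\infty(X))$ sends $\pi_X(x')$ to $\pi_X(x)$. Fix a minimal idempotent $u$. The group $uE(X)u$ maps onto $E(Z_\infty(X))$, and $uX$ maps onto $Z_\infty(X)$. So there are $\bh\in(uE(X)u)^k$ and $x_0\in uX$ with
\[
\pi_X(U(\bh)x_0)=\pi_X(x),\qquad\pi_X(V(\bh)x_0)=\pi_X(x').
\]
Let $H$ be the group generated by the $h_j$, and let $Y=Y(H,x_0)$. We have $\rho(y_0\cdot U(\bh))=U(\bh)x_0$, and likewise for $V$. Taking limits along the ultrafilters of Lemma \ref{ultra}, we obtain $t,t'\in Y$ such that
\[
\rho(t)=x,\quad\pi_Y(t)=\pi_Y(y_0\cdot U(\bh)),\qquad\rho(t')=x',\quad\pi_Y(t')=\pi_Y(y_0\cdot V(\bh)).
\]
Then $t\cdot U'(\bh)^{-1}$ lies in the $\pi_Y$-fiber of $y_0\cdot h_1$, and $t'\cdot V'(\bh)^{-1}$ lies in that of $y_0\cdot h_2$.

Take the points $y_i$ of Proposition \ref{free}. Applying it with $\ell=-1$ and the automorphisms $y\mapsto y\cdot h_j$, we find $p_1,\dots,p_k\in E(X)$ with
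\[
p_jy_i=y_{i-1}\cdot h_j\quad(i\geq2),\qquad p_1y_1=t\cdot U'(\bh)^{-1},\qquad p_2y_1=t'\cdot V'(\bh)^{-1}.
\]
For each $j$, only the image of $y_1$ can fail to be regular, as the proposition requires. By \eqref{right}, $U'(\bp)y_N=y_1\cdot U'(\bh)$, and therefore $U(\bp)y_N=t$. In the same way $V(\bp)y_N=t'$. The point $z=\rho(y_N)$ satisfies $U(\bp)z=x$ and $V(\bp)z=x'$.
\end{proof}

\begin{thm}\label{edge}
Let $w\in F$ be a word of depth $d+1\geq2$ with a simple edge. For every minimal distal system $(X,T)$,
\[
\RP^{[d]}(X)=\{(x,w(\bp)x):x\in X,\ \bp\in E(X)^k\}.
\]
\end{thm}

\begin{proof}
Again only $\subseteq$ needs proof. Write $w=w''a_1^{\varepsilon}w'$, where we may assume that the displayed letter is the one that traverses the simple edge. Let this edge join $v$ to $v+e_1$.

Let $\mathcal N$ be the normal subgroup of $E(X)$ formed by the elements that act trivially on $Z_\infty(Y)$ for every minimal subsystem $Y$ of a countable power of $X$. Let $(x,x')\in\RP^{[d]}(X)$. Theorem \ref{nil} gives $\bh\in E(X)^k$ with $\pi_X(w(\bh)x)=\pi_X(x')$. Lemma \ref{ultra} then gives $r\in\mathcal N$ with $rw(\bh)x=x'$. Define $\tilde h\in E(X)$ by
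\[
w''(\bh)\,\tilde h^{\varepsilon}\,w'(\bh)=rw(\bh).
\]
Then $\tilde h\in\mathcal Nh_1$. Let $H$ be generated by $h_1,\dots,h_k,\tilde h$, and let $Y=Y(H,x)$. The equality $\pi_Y(y\cdot\tilde h)=\pi_Y(y\cdot h_1)$ holds for $y=y_0$, and hence for all $y\in Y$ by minimality.

Choose a homomorphism $\ell\colon\Z^k\to\Z$ that is injective on the vertices of the path of $w$. Choose $N$ so that $N+\ell\geq1$ on these vertices, and put $i_0=N+\ell(v)$. By Proposition \ref{free} there are $p_1,\dots,p_k\in E(X)$ such that
\[
p_jy_i=y_{i+\ell(e_j)}\cdot h_j\qquad\text{whenever $i\geq1$ and $i+\ell(e_j)\geq1$},
\]
with the one exception that $p_1y_{i_0}=y_{i_0+\ell(e_1)}\cdot\tilde h$.

Apply the letters of $w(\bp)$ to $y_N$ one at a time. The exceptional rule is used only at the simple edge, so \eqref{right} gives $w(\bp)y_N=y_N\cdot rw(\bh)$. Choose $g\in E(X)$ with $gy_N=y_0$. Then
\[
w(g\bp g^{-1})y_0=g\big(y_N\cdot rw(\bh)\big)=y_0\cdot rw(\bh)=rw(\bh)y_0 .
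\]
Applying $\rho$, we get $w(g\bp g^{-1})x=x'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Condition (1) says that $\RP^{[d]}(X)$ is the diagonal. By the first formula of Theorem \ref{thm2}, this is equivalent to (3). Each of (1) and (2) implies distality, so these two are equivalent by the second formula.
\end{proof}

We also obtain a description of the topological commutator subgroups.

\begin{cor}
Let $(X,T)$ be distal. On any given countable subset of $X$, each element of $E^{\rm top}_{d+1}(X)$ agrees with some $[p,{}_d\,q]$. In particular, $E^{\rm top}_{d+1}(X)$ is the closure of the set $\{[p,{}_d\,q]:p,q\in E(X)\}$.
\end{cor}

\begin{proof}
Let $r\in E^{\rm top}_{d+1}(X)$ and $y\in X^\N$. Since $r$ acts trivially on $Z_d(\Orb(y))$, we have $(y,ry)\in\RP^{[d]}(\Orb(y))$. Now apply Theorem \ref{thm2} to $\Orb(y)$.
\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{sec:alt}

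We realize $\Z\wr\Z$ as the group of permutations of $\Z^2$ generated by
\[
\mathsf a(i,c)=(i,c+\delta_{i,0}),\qquad\mathsf b(i,c)=(i+1,c).
\]
In the dynamical copy of this action, the first coordinate comes from Proposition \ref{free} and the second from the next lemma.

\begin{lem}\label{auto}
Let $X$ be minimal and distal, and not of order $\infty$. There is a minimal subsystem $Y$ of a countable power of a factor of $X$ that has an automorphism $S$ of infinite order with $\pi_YS=\pi_Y$.
\end{lem}

\begin{proof}
By Furstenberg's structure theorem \cite{Fur63}, some factor $X'$ of $X$ is a nontrivial isometric extension of $Z=Z_\infty(X)$. Let $Y\subseteq(X')^\N$ be the orbit closure of a sequence that is dense in one fiber over $Z$. Then $Y$ is an extension of $Z$ by a compact group $K$ of automorphisms. This is the standard construction, used for instance in the proof of \cite[Lemma 4.6]{Don}.

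Each class of $\RP^{[\infty]}(Y)$ lies in an orbit of $K$. By minimality, these classes are the orbits of the closed subgroup $K'=\{S\in K:\pi_YS=\pi_Y\}$. This subgroup is nontrivial, because the factor $X'$ of $Y$ does not have order $\infty$.

If $K''$ is an open normal subgroup of $K'$, then $Y/K''$ is an extension of $Z_\infty(Y)$ by a finite group. It has order $\infty$ by Lemma \ref{cover}, so $K''=K'$. Thus $K'$ is connected. It therefore has a nontrivial connected Lie quotient, and hence an element of infinite order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
The two cases exclude each other, by \eqref{easy} and because $\Z\wr\Z$ is not nilpotent.

Suppose that $X$ has least order $d$. The words in $F_{d+1}$ are laws by \eqref{easy}. If $d\geq2$, then $K_d\neq0$, and Proposition \ref{generic}(2) shows that there are no other laws. If $d=1$, the same holds because $T$ has infinite order.

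Suppose next that $X$ has order $\infty$ but not finite order. Then $K_s\neq0$ for infinitely many $s$. For $k=2$, the pattern of Proposition \ref{generic} has $\omega(w)\neq\omega(1)$ for all $w\neq1$. So $E(X)$ contains a free group of rank two, and (2) holds.

Finally, suppose that $X$ does not have order $\infty$. Take $Y$ and $S$ from Lemma \ref{auto}, and the points $y_i\in Y$ from Proposition \ref{free}.

\medskip
\emph{Claim: the points $S^cy_i$, for $c\in\Z$ and $i\geq1$, are distinct.}

For fixed $i$ this holds because $S$ has infinite order. Suppose that $S^cy_i=y_j$ with $i\neq j$. Proposition \ref{free} gives $r\in E(Y)$ with $ry_i=y_i$ and $ry_j=Sy_j$. As $r$ commutes with $S$, we get $Sy_j=y_j$, which is impossible.

\medskip
Let $c_i=1$ if $i$ is a power of $2$, and $c_i=0$ otherwise. Proposition \ref{free} gives $p,q\in E(X)$ with $py_i=S^{c_i}y_i$ and $qy_i=y_{i+1}$ for $i\geq1$. If a word $w(\mathsf a,\mathsf b)$ moves $(i,c)$, then $w(p,q)$ moves $S^cy_{2^n+i}$ for large $n$. So every relation between $p$ and $q$ holds between $\mathsf a$ and $\mathsf b$, and (2) follows.
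\end{proof}

\begin{proof}[Proof of Corollary \ref{laws}]
We first recall why no $w\in F_2\setminus F''$ is a law of $\Z\wr\Z$. The group $F_2$ is the fundamental group of the grid graph on $\Z^k$, so $F_2/F''$ is its first homology group. Hence the path of $w$ crosses some edge, say from $v$ to $v+e_1$, a nonzero signed number $c$ of times. Let $\ell\colon\Z^k\to\Z$ be a homomorphism that is injective on the vertices of the path. Substitute $\mathsf b^{\ell(e_1)+\ell(v)}\mathsf a\,\mathsf b^{-\ell(v)}$ for $a_1$, and $\mathsf b^{\ell(e_j)}$ for the other $a_j$. The resulting value of $w$ sends $(0,0)$ to $(0,c)$.

Now let $w\notin F''$ have depth $d+1$. Systems of order $d$ satisfy $w$ by \eqref{easy}. Conversely, an infinite system that satisfies $w$ falls under case (1) of Theorem \ref{thm3}, and its least order is at most $d$. Finite systems have order $1$.

For the other implication, suppose that $w$ characterizes order $d$. There are infinite minimal nilsystems of every least order, so $w$ has depth $d+1$ by Theorem \ref{thm3}(1). Furstenberg \cite{Fur61} constructed a minimal map $(x,y)\mapsto(x+\alpha,y+\phi(x))$ of $\T^2$ that is not uniquely ergodic, and hence not of finite order. It is distal, and its enveloping group consists of maps $(x,y)\mapsto(x+\theta,y+f(x))$. This group is metabelian, so it satisfies every word of $F''$. Therefore $w\notin F''$.
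\end{proof}

\begin{proof}[Proof of Corollary \ref{finite}]
If (1) holds, then $E(X)$ is nilpotent, and nilpotent groups satisfy (2), (3) and (4). Otherwise some $p,q\in E(X)$ generate a group that maps onto $\Z\wr\Z$ by $p\mapsto\mathsf a$, $q\mapsto\mathsf b$. We have $[\mathsf a,{}_n\,\mathsf b]\neq1$ for all $n$, and $\mathsf b$ and $\mathsf{ba}$ generate a free semigroup. So (2), (3) and (4) all fail.
\end{proof}

\section{Some further comments}

\subsection{The hypothesis of a simple edge}
In view of Corollary \ref{laws}, one might expect Theorem \ref{edge} to hold for every $w\notin F''$. It fails for $w=[a,b]^2$.

Let $\alpha$ be irrational, $T_0(x,y)=(x+\alpha,y+x)$ and $\phi(x,y)=\cos4\pi y$. On $X=(\mathbb R/\Z)^3$ define $T(x,y,z)=(T_0(x,y),z+\phi(x,y))$. Suppose that for some $m\neq0$ the function $e^{2\pi im\phi}$ is a constant multiple of $(\psi\circ T_0)/\psi$, with $\psi$ continuous and of modulus one. Write $\psi=e^{2\pi i(jx+j'y+g)}$ with $g\colon\T^2\to\mathbb R$ continuous. Comparing homotopy classes gives $j'=0$, and then $m\phi=g\circ T_0-g$ because $\phi$ has mean zero. This is impossible, since the functions $\phi\circ T_0^n$ are orthogonal in $L^2(\T^2)$ and so have unbounded sums. Hence the distal system $X$ is minimal and its eigenfunctions come from $T_0$. So $Z_1(X)$ is the first coordinate, and
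\[
\big((0,0,0),(0,\tfrac12,\tfrac12)\big)\in\RP^{[1]}(X).
\]

A commutator $r\in E(X)$ acts on $\T^2$ as an element of $K_2$. It therefore has the form $r(x,y,z)=(x,y+t,z+f(x,y))$. Here $f(x,y+\frac14)=-f(x,y)$, because the sums of $\phi$ along orbits have this symmetry. If the second coordinate of $r^2(0,0,0)$ is $\frac12$, then $t=\pm\frac14$, and the third coordinate is $f(0,0)+f(0,t)=0$. So the pair above is not a value of $[a,b]^2$.

\subsection{Systems that are not distal}
Part of Corollary \ref{finite} survives without distality.

\begin{prop}
If a minimal system $X$ is not a proximal extension of a system of finite order, then $E(X)$ contains a free semigroup on two generators.
\end{prop}

\begin{proof}
If $Z_\infty(X)$ does not have finite order, apply Corollary \ref{finite} to it and lift the generators. Otherwise $\pi_X$ is not proximal, so some fiber contains distinct points $x,x'$ fixed by a minimal idempotent $u$. Let $r=\lim_{n\to\mathcal U}T^n$, with $rx=x'$ as in Lemma \ref{ultra}, and put $h=uru$. The automorphism $Sy=y\cdot h$ of $Y=Y(\langle h\rangle,x)$ is nontrivial and satisfies $\pi_YS=\pi_Y$.

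As in Section \ref{sec:alt}, the points $y_i$ have disjoint $S$-orbits. With the same $c_i$ as there, Proposition \ref{free} gives $p,q$ with $py_i=S^{c_i}y_{i+1}$ and $qy_i=y_{i+1}$. Positive words in $p,q$ of different lengths differ at $y_1$. Words of equal length whose $j$th letters from the right are different differ at $y_{2^n-j+1}$ for large $n$.
\end{proof}

In the nondistal case, $E(X)$ cannot be replaced by the group $uE(X)u$. There are weakly mixing infinite minimal systems in which $(x,y)$ has a dense orbit in $X\times X$ unless $y$ is in the orbit of $x$; see \cite{Wei}. In such a system $uX$ is a single orbit, so $uE(X)u$ is cyclic. Yet $Z_\infty(X)$ is a point, and $X$ is not a proximal extension of it.

\appendix

\section{Finite extensions of systems of order $\infty$}

We include a proof of the fact used in Lemma \ref{auto}.

\begin{lem}\label{cover}
Let $A$ be a finite group of automorphisms of a minimal system $X$. If $X/A$ has order $\infty$, so does $X$.
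\end{lem}

\begin{proof}
Suppose first that $X/A$ is a nilsystem. Since $A$ acts freely, $X$ is a finite cover of it. Let $m$ be the number of components of $X$, and let $X_0$ be one of them. Then $(X_0,T^m)$ is minimal, and $X_0$ covers a component of $X/A$. That component can be written as $N/\Lambda$, with $N$ a connected and simply connected nilpotent Lie group, in such a way that $T^m$ is induced by $g\mapsto g_0\theta(g)$ for a unipotent automorphism $\theta$.

Hence $X_0=N/\Lambda'$ for a subgroup $\Lambda'$ of finite index in $\Lambda$. On $X_0$, the map $T^m$ is induced by
\[
g\mapsto g_0\theta(g)\lambda=(g_0\lambda)\big(\lambda^{-1}\theta(g)\lambda\big)
\]
for some $\lambda\in\Lambda$. This is again a unipotent affine map, so $(X_0,T^m)$ is a nilsystem. If $x\in X_0$ and $\pi_X(x)=\pi_X(y)$, Lemma \ref{ultra}, applied with $(W,R)=(X_0,T^m)$, gives $y=x$. So $X$ has order $\infty$.

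In general, we may assume that $A$ is nontrivial and preserves the metric. Let $\delta>0$ be the least distance between distinct points of an $A$-orbit. Take any $\varepsilon<\delta/4$ so small that $T^{\pm1}$ maps points at distance at most $\varepsilon$ to points at distance less than $\delta/2$. Choose a nilsystem factor $Y$ of $X/A$ whose fibers have diameter at most $\varepsilon$ in the quotient metric.

Two points of $X$ with the same image in $Y$ are at distance at most $\varepsilon$ or at least $\delta-\varepsilon$. The pairs of the first kind therefore form a closed equivalence relation, invariant under $T$ and $A$. The quotient $X'$ satisfies $X'/A=Y$, so it has order $\infty$ by the first part. Thus the classes of $\RP^{[\infty]}(X)$ have diameter at most $\varepsilon$, and $\varepsilon$ can be taken arbitrarily small.
\end{proof}

\end{document}
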